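\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem*{defi}{Definition}
\DeclareMathOperator{\Mo}{Mon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Moduli of $K$-general lattice polarized IHS manifolds]{A short construction of moduli spaces of $K$-general lattice polarized holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Camere's theorem that $K$-general lattice polarized irreducible holomorphic symplectic manifolds have a quasi-projective moduli space. The proof covers every deformation type. It requires no comparison of birational models, and the necessary bound on MBM classes is obtained from Eichler transvections in place of homogeneous dynamics.
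\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{Camere}, which consists of Theorem 3.10 and Corollaries 3.11 and 4.2 of that paper. It concerns irreducible holomorphic symplectic (IHS) manifolds polarized by a hyperbolic lattice $M$ on which a whole chamber $K$ of the positive cone of $M$ is ample. The theorem says that the period map identifies their moduli space with the complement of an explicit union of divisors in an arithmetic quotient, and that this complement is quasi-projective.

For $K3$ surfaces such moduli spaces were studied by Dolgachev \cite{Dolgachev}, whose definitions have been revised by Alexeev and Engel \cite{AE}. In higher dimension, Camere follows a method introduced by Joumaah \cite{Joumaah} and used also in \cite{BCS}. One starts from the surjectivity of the lattice polarized period map, changes birational model and marking to reach an ample polarization, describes the fibres by a second chamber decomposition, and finally restricts to the $K$-general pairs. In \S\ref{general} we omit the intermediate moduli spaces. A twistor line makes one vector of $K$ K\"ahler, and the rest of $K$ follows by connectedness. The twistor argument is that of Amerik and Verbitsky \cite[\S 4]{AVTeich}, and working with a single real vector is the point of view taken for $K3$ surfaces in \cite{AE}.

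The deeper part of the theorem is that only finitely many divisors are removed from the quotient. For this, \cite{Camere} refers to an argument of \cite{BCS}, a paper on manifolds of $K3^{[n]}$-type. The usual source of such finiteness is a lower bound on the squares of primitive MBM classes. For $K3^{[n]}$-type the bound comes from the description of the Mori cone \cite{BHT,Mongardi}, which depends on Bridgeland stability. In general it is a theorem of Amerik and Verbitsky \cite{AVCone,AVOrbits}, proved with Ratner theory and the theorems of Dani--Margulis and Mozes--Shah. In \S\ref{transv} we prove the bound in about a page, from classical facts on quadratic forms and the density of non-cyclic subgroups of $\IR$. This is the main simplification, and we have not found it in the literature.

We conclude in \S\ref{algebraic}. No monodromy group has to be computed there, and the arithmeticity assumed in \cite[Corollary 3.11]{Camere} is automatic. Like the original proof, ours rests on the Torelli theorems and on the description of the K\"ahler cone by MBM classes. These and the other results that we quote are stated in \S\ref{prelim}. No result of \cite{Camere}, \cite{Joumaah} or \cite{BCS} enters the proofs. We do not discuss the results of \cite{Camere} on boundary components.

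\section{Preliminary notions}\label{prelim}

\subsection{Lattices}

Lattices are integral and non-degenerate, but need not be even. We write $x^2=(x,x)$, and $\Lambda^*\subset\Lambda_{\IQ}$ is the dual of a lattice $\Lambda$. We need three classical facts.

\begin{teo}\label{forms}
Let $\Lambda$ be a lattice.
\begin{enumerate}
\item If $\Lambda$ is indefinite of rank at least $5$, it contains a non-zero isotropic vector.
\item Let $\Lambda$ be indefinite of rank at least $4$, let $x_0\in\Lambda_{\IQ}$ and let $m\in\IQ\setminus\{0\}$. If $x^2=m$ has a solution in $x_0+\Lambda\otimes\IZ_\ell$ for every prime $\ell$, then it has a solution in $x_0+\Lambda$.
\item For each $m\in\IZ$, a subgroup of finite index in $O(\Lambda)$ has finitely many orbits on the primitive vectors of square $m$.
\end{enumerate}
\end{teo}

Part (1) is Meyer's theorem \cite[Chapter 6]{Cassels}. Part (2) is strong approximation; after clearing denominators it is \cite[Chapter 9, Theorem 1.5]{Cassels} (see also \cite[104:3]{OMeara}). Part (3) is \cite[Satz 30.2]{Kneser} for $m\neq0$, and the finiteness of the number of cusps \cite[\S 15]{BorelBook} for $m=0$.

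\subsection{IHS manifolds}

Let $L$ be a lattice of signature $(3,b-3)$. We fix a connected component $\cM_L^+$ of the moduli space of pairs $(X,\phi)$, where $X$ is an IHS manifold and $\phi:H^2(X,\IZ)\to L$ is an isometry. Thus $b=b_2(X)$. The period map is
\[
\cP:\cM_L^+\longrightarrow D_L:=\{[\sigma]\in\IP(L_{\IC})\mid \sigma^2=0,\ (\sigma,\bar\sigma)>0\},\qquad (X,\phi)\mapsto\phi(H^{2,0}(X)).
\]
The monodromy group $\Mo^2(L)\subset O(L)$ acts on $\cM_L^+$ by changing the marking. We denote the K\"ahler cone of $X$ by $\cK_X$. The next theorem collects results of Beauville, Huybrechts, Verbitsky and Markman.

\begin{teo}[{\cite{Beauville}, \cite[Theorem 8.1]{Huybrechts}, \cite{Verbitsky}, \cite[Theorem 1.3 and Lemma 7.5]{Markman}}]\label{torelli}
\leavevmode
\begin{enumerate}
\item The map $\cP$ is a surjective local isomorphism.
\item If $(X,\phi),(X',\phi')\in\cM_L^+$ have the same period and $\phi(\cK_X)\cap\phi'(\cK_{X'})\neq\emptyset$, then they are the same point of $\cM_L^+$.
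\item The group $\Mo^2(L)$ has finite index in $O(L)$.
\end{enumerate}
\end{teo}

\subsection{K\"ahler classes}

Let $p=[\sigma]\in D_L$, and let $\kappa\in L_{\IR}$ be orthogonal to $p$ with $\kappa^2>0$. Then $(\mathrm{Re}\,\sigma,\mathrm{Im}\,\sigma,\kappa)$ is a basis of a positive definite three-space $W(p,\kappa)$. We orient all positive three-spaces continuously, in such a way that this basis is positive whenever $p=\cP(X,\phi)$ and $\kappa\in\phi(\cK_X)$; see \cite[\S4]{Markman}. Let $C_p$ be the set of those $\kappa$ for which the basis is positive. It is the image under $\phi$ of the positive cone of $X$, for any $(X,\phi)\in\cP^{-1}(p)$.

Given $\kappa\in C_p$, we say that $(p,\kappa)$ is \emph{K\"ahler} if $\kappa\in\phi(\cK_X)$ for some $(X,\phi)\in\cP^{-1}(p)$.

\begin{teo}[{\cite{KS}, \cite[\S1]{Huybrechts}}]\label{kahler}
\leavevmode
\begin{enumerate}
\item The condition $\kappa\in\phi(\cK_X)$ is open among triples $(X,\phi,\kappa)$ with $\kappa\in C_{\cP(X,\phi)}$. In particular, being K\"ahler is an open condition on $(p,\kappa)$.
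\item Whether $(p,\kappa)$ is K\"ahler depends only on $W(p,\kappa)$.
\end{enumerate}
\end{teo}

Part (1) is the stability of K\"ahler metrics under small deformations. Part (2) is the twistor construction. The twistor family of a K\"ahler class has as its periods all the points of the conic $D_L\cap\IP(W_{\IC})$, where $W=W(p,\kappa)$, and each of its fibres has a K\"ahler class in $W$.

Let $\Delta\subset L$ be the set of vectors $\phi(z)$, where $(X,\phi)\in\cM_L^+$ and $z$ is a primitive integral monodromy birationally minimal (MBM) class on $X$, in the sense of \cite{AVCurves}. By definition $\Delta$ is a $\Mo^2(L)$-invariant set of primitive vectors of negative square. The only other property of $\Delta$ that we use is the following one, which is earlier than the bounds of \cite{AVCone,AVOrbits} and independent of them.

\begin{teo}[{\cite[Corollary 5.13 and Theorem 6.2]{AVCurves}}]\label{walls}
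If $(X,\phi)\in\cM_L^+$ has period $p$, then $\phi(\cK_X)$ is a connected component of
\[
C_p\setminus\bigcup_{\delta\in\Delta\cap p^{\perp}}\delta^{\perp}.
\]
\end{teo}

\subsection{Lattice polarizations and their period domains}

Let $j:M\subset L$ be a primitive sublattice of signature $(1,t)$. As in \cite{Camere}, we assume that $\rk M\leq b-3$. The lattice $N:=M^{\perp}$ has signature $(2,\rk N-2)$. For $x\in L$ we write $x=x_M+x_N$ with $x_M\in M_{\IQ}$ and $x_N\in N_{\IQ}$. Since $x_N$ and $x$ have the same products with $N$, we have $x_N\in N^*$.

A pair $(X,\phi)\in\cM_L^+$ is \emph{$(M,j)$-polarized} if its period lies in $D_M:=D_L\cap\IP(N_{\IC})$. Let $D_M^+$ be one of the two complex conjugate components of $D_M$. The cone $C_M:=C_p\cap M_{\IR}$ is the same for all $p\in D_M^+$, and on the other component one gets $-C_M$. For $x\in L_{\IQ}$ we put $H_x:=D_M^+\cap x^{\perp}$.

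Let $\Mo^2(M,j)$ be the subgroup of $\Mo^2(L)$ that fixes $M$ pointwise, and let $\Gamma_{M,j}$ be its image in $O(N)$. This group preserves $D_M^+$, because monodromy operators satisfy $g(C_p)=C_{g(p)}$.

\begin{teo}[{\cite{BB}, \cite{Borel}; see also \cite{Bruinier}}]\label{bb}
Let $\Gamma\subset O(N)$ be a subgroup of finite index preserving $D_M^+$.
\begin{enumerate}
\item The quotient $D_M^+/\Gamma$ is an irreducible quasi-projective variety of dimension $\rk N-2$. For $\nu\in N$ with $\nu^2<0$, the image of $H_\nu$ is a closed algebraic hypersurface.
\item If $\Gamma$ is torsion-free, every holomorphic map from a smooth algebraic curve to $D_M^+/\Gamma$ is algebraic.
\end{enumerate}
\end{teo}

\section{$K$-general polarizations}\label{general}

From now on $K$ is a fixed connected component of $C_M\setminus\bigcup_{\delta\in\Delta\cap M}\delta^{\perp}$.

\begin{defi}[{\cite[\S3]{Camere}}]
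An $(M,j)$-polarized pair $(X,\phi)$ is \emph{$K$-general} if $\phi(\cK_X)\cap C_M=K$.
\end{defi}

Let $\cM_K\subset\cM_L^+$ be the set of all $K$-general pairs. It is stable under $\Mo^2(M,j)$. We put
\[
\Delta_K:=\{\delta\in\Delta\mid \delta^{\perp}\cap K\neq\emptyset,\ H_\delta\neq\emptyset\},
\qquad
D_M^0:=D_M^+\setminus\bigcup_{\delta\in\Delta_K}H_\delta .
\]

\begin{lem}\label{signs}
If $\delta\in\Delta_K$, then either $\delta_M=0$ or $\delta_M^2<0$, and $\delta^2\leq\delta_N^2<0$.
\end{lem}

\begin{proof}
The vector $\delta_M$ is orthogonal to a positive vector of the hyperbolic space $M_{\IR}$, so it is zero or negative. Hence $\delta^2\leq\delta_N^2$. By the definition of $K$ we have $\delta\notin M$, so $\delta_N\neq0$. As $H_\delta\neq\emptyset$, the vector $\delta_N$ is orthogonal to a positive plane of $N_{\IR}$, and so it is negative.
\end{proof}

Thus $D_M^0$ is the complement of countably many hypersurfaces. In particular it is not empty.

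\begin{rem}
Our $D_M^0$ is the set $D_M^+\setminus(\mathcal D\cup\mathcal D'_K)$ of \cite{Camere}. There $\mathcal D$ is defined by the MBM classes in $N$, and $\mathcal D'_K$ by the classes with $\delta_M^2<0$, $\delta_N^2<0$ and $\delta^{\perp}\cap K\neq\emptyset$. (The latter are understood to be MBM, as in the proofs of \cite{Camere} and in \cite{BCS}.) These are the two cases of Lemma \ref{signs}. Conversely, primitive classes of either kind lie in $\Delta_K$, since $\delta_N^2<0$ implies $H_\delta\neq\emptyset$.
\end{rem}

The next lemma and its proof are due to Amerik and Verbitsky \cite[\S4]{AVTeich}.

\begin{lem}\label{rotate}
Let $p\in D_L$ and $\kappa\in C_p$. If no element of $\Delta$ is orthogonal to both $p$ and $\kappa$, then $(p,\kappa)$ is K\"ahler.
\end{lem}

\begin{proof}
Put $W=W(p,\kappa)$. No $\delta\in\Delta$ is orthogonal to $W$, so each $\delta^{\perp}$ meets the conic $D_L\cap\IP(W_{\IC})$ in at most two points. Since $\Delta$ is countable, some point $p'$ of the conic has $\Delta\cap p'^{\perp}=\emptyset$. By Theorem \ref{torelli}(1) there is a pair $(X',\phi')$ with period $p'$, and by Theorem \ref{walls} we have $\phi'(\cK_{X'})=C_{p'}$. So $(p',\kappa')$ is K\"ahler for $\kappa'$ in the ray $W\cap C_{p'}$. As $W(p',\kappa')=W$, Theorem \ref{kahler}(2) applies.
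\end{proof}

\begin{teo}\label{bijection}
The period map restricts to an equivariant bijection $\cM_K\to D_M^0$. Hence it induces a bijection
\[
\cM_K/\Mo^2(M,j)\longrightarrow D_M^0/\Gamma_{M,j}.
\]
\end{teo}

\begin{proof}
Let $(X,\phi)\in\cM_K$ have period $p$. From $K\subset\phi(\cK_X)\subset C_p$ we get $p\in D_M^+$. By Theorem \ref{walls}, no $\delta\in\Delta\cap p^{\perp}$ is orthogonal to a point of $K$, so $p\in D_M^0$. The map is injective by Theorem \ref{torelli}(2), and it is equivariant because $\cP$ is.

Now take $p\in D_M^0$ and fix any $h\in K$. The cone $K$ misses $\delta^{\perp}$ for all $\delta\in\Delta\cap p^{\perp}$. By Lemma \ref{rotate} there is a pair $(X,\phi)$ with period $p$ and $h\in\phi(\cK_X)$. Since $K$ is connected, Theorem \ref{walls} gives $K\subset\phi(\cK_X)$. In the other direction, the convex set $\phi(\cK_X)\cap C_M$ contains $h$ and misses $\delta^{\perp}$ for all $\delta\in\Delta\cap M\subset\Delta\cap p^{\perp}$, so it lies in $K$. Thus $(X,\phi)$ is $K$-general.
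\end{proof}

\section{Isotropic vectors and transvections}\label{transv}

In this section we assume $b\geq5$ and show that the squares of the elements of $\Delta$ are bounded. The first two statements involve only the lattice $L$.

\begin{lem}\label{isotropic}
There is an integer $c>0$, depending only on $L$, such that for every primitive $\delta\in L$ with $\delta^2<0$ some isotropic $e\in L$ satisfies $(e,\delta)=c$.
\end{lem}

\begin{proof}
By Theorem \ref{forms}(1) the non-degenerate space $L_{\IQ}$ is isotropic, so it has a basis of isotropic vectors $w_1,\dots,w_b\in L$. Let $c$ be the index of $\bigoplus\IZ w_i$ in $L^*$.

Since $\delta$ is primitive, some $u\in L^*$ has $(u,\delta)=1$. Then $cu\in\bigoplus\IZ w_i$, so $c=(cu,\delta)$ is an integral combination of the numbers $(w_i,\delta)$. Given a prime $\ell$, one of these numbers therefore divides $c$ in $\IZ_\ell$. The corresponding vector $c\,w_i/(w_i,\delta)$ solves our problem in $L\otimes\IZ_\ell$.

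The lattice $\Lambda:=L\cap\delta^{\perp}$ has signature $(3,b-4)$, so it is indefinite of rank at least $4$. Put $x_0:=cu-(c/\delta^2)\delta\in\Lambda_{\IQ}$. The vectors $e\in L$ with $(e,\delta)=c$ are exactly
\[
e=\frac{c}{\delta^2}\,\delta+x,\qquad x\in x_0+\Lambda,
\]
and the same holds over each $\IZ_\ell$. Such a vector is isotropic if and only if $x^2=-c^2/\delta^2$. We have solved this equation for every $\ell$, so Theorem \ref{forms}(2) gives a solution over $\IZ$.
\end{proof}

The following proposition takes the place of the density theorem of \cite{AVOrbits}. Its conclusion is weaker, but it is all that we need. The use of transvections to move lattice vectors goes back to Eichler \cite{Eichler}.

\begin{pro}\label{closure}
Let $G\subset O(L)$ have finite index, and let $S\subset L$ be a $G$-invariant set of primitive vectors whose squares are negative and unbounded. Let $F\subset L_{\IR}$ be the closure of $\{\delta/\sqrt{-\delta^2}\mid\delta\in S\}$. Then there is a non-zero isotropic $e\in L$ such that $F$ contains every $v\in L_{\IR}$ with $(v,e)=0$ and $v^2=-1$.
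\end{pro}

\begin{proof}
Choose $\delta_k\in S$ with $r_k:=\sqrt{-\delta_k^2}\to\infty$. By Lemma \ref{isotropic} there are primitive isotropic vectors $e_k$ such that $(e_k,\delta_k)$ is a positive divisor of $c$. By Theorem \ref{forms}(3), after moving the pairs $(e_k,\delta_k)$ by elements of $G$ and passing to a subsequence, we may assume that $e_k=e$ and $(e,\delta_k)=d>0$ do not depend on $k$.

Choose an isotropic $f\in L_{\IQ}$ with $(e,f)=1$, and let $V\subset L_{\IR}$ be the orthogonal complement of $e$ and $f$. For $a\in V$ consider the Eichler transvection
\[
t_a(x):=x+(x,e)\,a-(x,a)\,e-\tfrac12\,a^2\,(x,e)\,e .
\]
The map $a\mapsto t_a$ is a homomorphism $V\to O(L_{\IR})$, and it sends $2(L\cap V)$ into $O(L)$. Hence $A:=\{a\in2(L\cap V)\mid t_a\in G\}$ has finite index in $L\cap V$, and $V/A$ is compact.

Fix $v\in V$ with $v^2=-1$. We first show that $F$ meets the line $v+\IR e$. Applying $t_a$ adds $da$ to the $V$-component of $\delta_k$. So, after replacing each $\delta_k$ by $t_{a_k}(\delta_k)$ for a suitable $a_k\in A$, we can write
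\[
\delta_k=d f+(r_kv+z_k)+s_ke
\]
with $s_k\in\IR$ and with $z_k$ in a bounded subset of $V$. The equality $\delta_k^2=-r_k^2$ now reads
\[
2d\,s_k+2r_k\,(v,z_k)+z_k^2=0 .
\]
Thus $s_k/r_k$ is bounded, and a subsequence of $\delta_k/r_k$ converges to a point $v+se\in F$.

Since $F$ is $G$-invariant, it also contains
\[
t_a(v+se)=v+\bigl(s-(v,a)\bigr)e\qquad\text{for all }a\in A.
\]
If $v$ is not proportional to a rational vector, the subgroup $(v,A)$ of $\IR$ is not cyclic, so it is dense. In that case the closed set $F$ contains the whole line $v+\IR e$. We have excluded only countably many points of $\{v\in V\mid v^2=-1\}$, which is a manifold of dimension $b-3>0$. Passing to the limit, we get $v+\IR e\subset F$ for all its points. As $e^{\perp}=V\oplus\IR e$, this is the claim.
\end{proof}

We recover the bound of Amerik and Verbitsky. As in their proof, the contradiction comes from the openness of the K\"ahler condition.

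\begin{cor}[cf.\ \cite{AVOrbits}]\label{bound}
If $b\geq5$, there is a constant $B$ such that $\delta^2\geq-B$ for all $\delta\in\Delta$.
\end{cor}

\begin{proof}
Suppose not. By Theorem \ref{torelli}(3), Proposition \ref{closure} applies to $S=\Delta$ and $G=\Mo^2(L)$, and gives a vector $e$. Take any K\"ahler pair $(p,\kappa)$. The space $W(p,\kappa)^{\perp}$ is negative definite of dimension $b-3\geq2$, so it contains a vector $v$ with $(v,e)=0$ and $v^2=-1$. Then $v$ is a limit of vectors $v_k=\delta_k/\sqrt{-\delta_k^2}$ with $\delta_k\in\Delta$.

Let $\rho_x$ denote the reflection in a non-isotropic vector $x$. For large $k$ the isometry $g_k:=\rho_{v+v_k}\circ\rho_v$ of $L_{\IR}$ is defined and sends $v$ to $v_k$, and $g_k\to\id$. By Theorem \ref{kahler}(1), the pair $(g_kp,g_k\kappa)$ is K\"ahler for large $k$. Both of its entries are orthogonal to $\delta_k$, which contradicts Theorem \ref{walls}.
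\end{proof}

\section{Quasi-projectivity}\label{algebraic}

We first recall the well-known reason why $\Gamma_{M,j}$ is arithmetic for every deformation type.

\begin{lem}\label{arithmetic}
The group $\Gamma_{M,j}$ has finite index in $O(N)$.
\end{lem}

\begin{proof}
The isometries $g$ of $N$ acting trivially on $N^*/N$ form a subgroup of finite index. For such $g$ and for $x\in L$ we have $(\id_M\oplus g)(x)-x=g(x_N)-x_N\in N$. So $g\mapsto\id_M\oplus g$ maps this subgroup into $O(L)$. The preimage of $\Mo^2(L)$ lies in $\Gamma_{M,j}$, and it has finite index by Theorem \ref{torelli}(3).
\end{proof}

\begin{teo}\label{zariski}
The set $D_M^0/\Gamma_{M,j}$ is Zariski open in $Y:=D_M^+/\Gamma_{M,j}$.
\end{teo}

\begin{proof}
Suppose that $b\geq5$, and put $n:=[N^*:N]$. For $\delta\in\Delta_K$ let $\nu$ be the primitive vector of $N$ on the ray through $n\delta_N\in N$. Then $H_\delta=H_\nu$, and Lemma \ref{signs} and Corollary \ref{bound} give
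\[
-n^2B\leq\nu^2<0 .
\]
By Lemma \ref{arithmetic} and Theorem \ref{forms}(3), the vectors $\nu$ lie in finitely many $\Gamma_{M,j}$-orbits. By Theorem \ref{bb}(1), the complement of $D_M^0/\Gamma_{M,j}$ is a finite union of algebraic hypersurfaces.

There remains the case $b=4$, of which no example is known. Here we use the usual argument for polarized manifolds (compare \cite[Theorem 1.5]{GHS}). We have $M=\IZ h$ and $K=\IR_{>0}h$, a pair is $K$-general exactly when $\phi^{-1}(h)$ is ample, and $Y$ is a curve. Take $(X,\phi)\in\cM_K$ and embed $X$ in a projective space by a multiple of $\phi^{-1}(h)$. By Kodaira vanishing, the embedding extends to the small deformations of $X$ with periods in $D_M^+$. Hence some irreducible component of the Hilbert scheme contains both $X$ and a small deformation $X'$ whose period is not $O(L)$-equivalent to that of $X$.

Join these two points by an irreducible curve, remove the points with singular fibres, and normalize. This gives a smooth projective family over a smooth connected algebraic curve $T$. Its fibres, marked by parallel transport of $\phi$, lie in $\cM_K$, and its monodromy lies in $\Mo^2(M,j)$. We obtain a non-constant holomorphic map $T\to Y$ with image in $D_M^0/\Gamma_{M,j}$. On a finite \'etale cover of $T$ this map lifts to the quotient of $D_M^+$ by a torsion-free subgroup of finite index, and the lift is algebraic by Theorem \ref{bb}(2). So the image of $T$ misses only finitely many points of $Y$, and the same is true of $D_M^0/\Gamma_{M,j}$.
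\end{proof}

\begin{cor}\label{main}
The space $\cM_K$ is a connected complex manifold, and $\cP:\cM_K\to D_M^0$ is biholomorphic. For every deformation type, the moduli space
\[
\cM_K/\Mo^2(M,j)\cong D_M^0/\Gamma_{M,j}
\]
is an irreducible quasi-projective variety of dimension $b-\rk M-2$.
\end{cor}

\begin{proof}
By Theorem \ref{zariski}, $D_M^0$ is the complement of a proper closed analytic subset of $D_M^+$, so it is open and connected. Fix $h\in K$. The proof of Theorem \ref{bijection} shows that $\cM_K$ consists of the pairs in $\cP^{-1}(D_M^0)$ with $h\in\phi(\cK_X)$. By Theorem \ref{kahler}(1) it is open in $\cP^{-1}(D_M^0)$. So the bijection $\cM_K\to D_M^0$ is a local isomorphism, hence biholomorphic. The last assertion follows from Theorems \ref{bb}(1) and \ref{zariski}.
\end{proof}

\begin{rem}
The results of \cite{Camere} are stated for a connected component $\cM_{K,j}^+$ of the $K$-general locus. Since $\cM_K$ is connected, this component is $\cM_K$ itself. Thus Theorem \ref{bijection} and Corollary \ref{main} contain \cite[Theorem 3.10, Corollaries 3.11 and 4.2]{Camere}. In the arXiv version the dimension is printed as $h^{1,1}-\rk M-2$. There $h^{1,1}$ should be read as $b_2$, as the $19$ moduli of polarized $K3$ surfaces show.
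\end{rem}

\end{document}
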